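\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The minimum of the $\varphi$-invariant for genus 2 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that Zhang's invariant $\varphi$ of a compact Riemann
surface of genus~$2$ is at least $\frac34\log 2$, with equality exactly for the
Bolza surface $y^2=x^5-x$. This gives a sharp lower bound for the admissible
self-intersection of the dualizing sheaf of a genus~$2$ curve over a number
field.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $X$ be a curve of genus~$2$ with semistable reduction over a number field
$k$. By a theorem of S.-W. Zhang \cite{zh}, the admissible self-intersection of
its relative dualizing sheaf is a sum of local terms:
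\begin{equation} \label{zhang}
(\omega,\omega)_a = \frac{2}{5} \sum_v \varphi(X_v) \log Nv \, .
\end{equation}
Here $v$ runs over the places of $k$, and the archimedean weights $\log Nv$ add
up to $[k:\mathbf{Q}]$. The local terms were calculated by R. de Jong
\cite{dj1}. Suppose first that $v$ is non-archimedean, and that the special
fiber has $\delta_0$ non-separating and $\delta_1$ separating nodes. His table
then gives:
\begin{equation} \label{nonarch}
\varphi(X_v) \geq \tfrac{1}{27}\delta_0(X_v) + \delta_1(X_v) \, ,
\end{equation}
with equality if $\delta_0=0$. The constants are optimal; over function fields
the resulting bound is due to A. Moriwaki \cite{mo}. For a compact Riemann
surface $X$ of genus~$2$, de Jong's result is:
\begin{equation} \label{dejong}
\varphi(X) = -\frac{1}{2} \log \|\Delta_2\|(X) + 10 \log \|H\|(X) \, ,
\end{equation}
where $\|\Delta_2\|$ is the normalized modular discriminant and $\log\|H\|$ is
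the average of $\log\|\theta\|$ over $\mathrm{Pic}^1(X)$.

Formula (\ref{dejong}) does not show how small $\varphi(X)$ can be. Zhang
\cite{zh} and N. Kawazumi \cite{ka} proved that $\varphi(X)>0$. In genus~$2$,
J. Yu, X. Yuan and S. Zhou \cite{yyz} obtained $\varphi(X)\geq 1/6400$, and R.
Wilms \cite{wi} recently improved this to $\varphi(X)>1/2$. Wilms observes that
his bound is close to the value $0.519860385\ldots$ which B. Pioline \cite{pi}
had found numerically for the Bolza (or Burnside) surface $X_B$, given by
$y^2=x^5-x$. We determine the exact minimum.

\begin{thm} \label{main} For every compact connected Riemann surface $X$ of
genus~$2$ the inequality:
\[ \varphi(X) \geq \frac{3}{4}\log 2 \]
holds, with equality if and only if $X$ is isomorphic to $X_B$.
\end{thm}

In genus $g\geq 3$ one has $\varphi>g-2\log g>0.8$ by \cite[Theorem 1.1]{wi}.
Hence $X_B$ is in fact the unique minimum of $\varphi$ among the surfaces of all
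genera $g\geq2$. We also obtain a number field version of Moriwaki's inequality.

\begin{cor} Let $X$ be a curve of genus~$2$ with semistable reduction over a
number field $k$. Then:
\[ (\omega,\omega)_a \geq \frac{3\log 2}{10}\,[k:\mathbf{Q}] + \sum_{v \nmid
\infty} \Big( \frac{2}{135}\delta_0(X_v) + \frac{2}{5}\delta_1(X_v) \Big) \log Nv
\, , \]
with equality if and only if $X$ is isomorphic over $\bar k$ to $y^2=x^5-x$.
\end{cor}

This follows from (\ref{zhang}), (\ref{nonarch}) and Theorem~\ref{main}. For the
case of equality, note that the jacobian of $y^2=x^5-x$ has complex
multiplication, so that all $\delta_0(X_v)$ vanish. We do not determine the
infimum of $(\omega,\omega)_a/[k:\mathbf{Q}]$ itself. It lies between
$\frac{3}{10}\log2=0.2079\ldots$ and the value $0.2152\ldots$ of the curve
$y^2+y=x^5$ treated in \cite{bmm}.

In Section~2 we express $\varphi$ as an energy on the sphere and calculate
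$\varphi(X_B)$. In Sections~3 and~4 we show that a surface with $\varphi\leq
0.5199$ is close to $X_B$, first in terms of branch points and then in the Siegel
metric. In Section~5 we bound the fourth derivative of $\varphi$ along geodesics
near $X_B$, and in Section~6 we conclude by a concavity argument. All numerical
constants are values of elementary functions or of the dilogarithm at explicit
points.

\section{The Bolza surface}

Let $X$ be a compact connected Riemann surface of genus~$2$, with Arakelov form
$\mu$ and Arakelov-Green's function $G$. An orthonormal basis of holomorphic
differentials gives a double cover $X\to\mathbf{P}^1$. We identify $\mathbf{P}^1$
with the unit sphere in $\mathbf{R}^3$, and write $\sigma$ for its rotation
invariant probability measure. For a configuration $p=(p_1,\ldots,p_6)$ of
distinct points on the sphere we put:
\[ N(u) = \frac18 \prod_{i=1}^6 |u-p_i| = \prod_{i=1}^6 (1-u\cdot p_i)^{1/2} \, ,
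\qquad M_k = \int N^k \, d\sigma \, . \]
If $p$ consists of the branch points of our cover, we call it a \emph{balanced}
configuration of $X$. The direct image of $\mu$ is then the measure
$m=\sigma/(M_{-1}N)$, and orthonormality of the basis gives $\int u\,dm=0$.

By \cite[Proposition 2.5.3]{zh} we have $\varphi(X)=\int_{X^2}\log G\,h_\Delta^2$,
where $h_\Delta$ is the curvature form of the diagonal. If $u,v$ are the images
of $x,y\in X$, then $h_\Delta^2=-(2+4\,u\cdot v)\mu(x)\mu(y)$; see
\cite[Section~3]{wi}. Let $y\mapsto y'$ be the hyperelliptic involution. Then
$\log G(x,y)+\log G(x,y')$ is the Green's function of $m$:
\begin{equation} \label{green}
g_m(u,v)=\log|u-v|-U(u)-U(v)+I \, ,
\end{equation}
where $U(u)=\int\log|u-v|\,dm(v)$ and $I=\int U\,dm$. As $\int u\,dm=0$ we find:
\begin{equation} \label{energy}
\varphi(X) = -2\iint (u\cdot v)\log|u-v| \, dm\,dm
= -\iint (u\cdot v)\log(1-u\cdot v) \, dm\,dm \, .
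\end{equation}

\begin{thm} \label{value} We have $\varphi(X_B)=\frac34\log2$.
\end{thm}
\begin{proof} Let $w_1,\ldots,w_6$ be the Weierstrass points. Theorem~B of
\cite{dj2}, together with the equality $\chi=\varphi$ proved there in genus~$2$,
says that $\varphi=4\sum_{j\neq i}\log G(w_i,w_j)-4\log2$ for each $i$. Hence:
\begin{equation} \label{weier}
3\varphi=\sum_{i\neq j} g_m(p_i,p_j)-12\log 2 \, .
\end{equation}
We use the equation $y^2=f(x)=x^6-5x^4-5x^2+1$ for $X_B$. The roots of $f$ form
a regular octahedron, which is balanced by symmetry. Formula (\ref{green})
remains valid with $|x-x'|$ in place of the chordal distance, and in this proof
we understand $U$ and $I$ in that sense.

Put $m_\pm=(1\pm u_3)m$, where the third axis points to $x=\infty$. These
probability measures are exchanged by $x\mapsto1/x$. Let $I_{++},I_{+-},I_{--}$
be the integrals of $\log|x-x'|$ against their products. By octahedral symmetry
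the three coordinates contribute equally to the first integral in
(\ref{energy}), so that $\varphi=-\frac32(I_{++}-2I_{+-}+I_{--})$. With
$J=\int\log|x|\,dm_+$ we have $I_{--}=I_{++}-2J$, and therefore:
\[ I=\tfrac14(I_{++}+2I_{+-}+I_{--})=I_{++}-J+\tfrac16\varphi \, . \]

The measure $m_+$ is invariant under $x\mapsto -x$. Its image under $z=x^2$ is
the image of the Haar measure of the elliptic curve $y^2=g(z)=z^3-5z^2-5z+1$. The
cubic $g$ has discriminant $2^{11}$, and this Weierstrass equation has
discriminant $2^{15}$. Integrating the quasi-parallelogram law of the N\'eron
function gives $2I_{++}=\frac16\log2^{15}$. Translation by a $2$-torsion point
$(z_i,0)$ changes $z-z_i$ into $g'(z_i)/(z-z_i)$, whence
$\int\log|f|\,dm_+=\frac12\log 2^{11}$. It follows that $\sum_i
U(p_i)=\int\log|f|\,dm=\frac{11}{2}\log2-3J$. Finally $|\mathrm{disc}\,f|=2^{28}$,
so (\ref{weier}) reads:
\[ 3\varphi=28\log2-10\big(\tfrac{11}{2}\log2-3J\big)
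+30\big(\tfrac54\log2-J+\tfrac16\varphi\big)-12\log2 \, . \]
The terms with $J$ cancel, and the theorem follows.
\end{proof}

\section{The branch points}

For any configuration $p$ we put:
\[ t_{ij}=p_i\cdot p_j \, , \qquad N_i=\frac18\prod_{j\neq i}|p_i-p_j| \, ,
\qquad \Lambda(p)=-\sum_i\log N_i \, . \]
Thus $\Lambda=3\log2-\sum_{i<j}\log(1-t_{ij})$ is the logarithmic energy of $p$,
normalized to vanish at the regular octahedron.

\begin{thm} \label{branch} If $\varphi(X)\leq0.5199$ and $p$ is a balanced
configuration of $X$, then $\Lambda(p)<0.005$.
\end{thm}

We control the $t_{ij}$ by Hermite interpolation, as in the work of Yudin
\cite{yu} and Cohn and Kumar \cite{ck}. Let:
\[ \kappa=1-\log2 \, , \qquad \psi(t)=-\log(1-t)-t-\kappa t^2 \, . \]
We have $\psi(-1)=\psi(0)=0$ and $\psi'(t)=t\,((1-t)^{-1}-2\kappa)$. So $\psi$
first increases and then decreases on $[-1,0]$, and it increases on $[0,1)$. In
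particular $\psi\geq0$. With $S=\sum_i p_i$ and $T=\sum_i p_ip_i^t-2\,\mathrm{Id}$
one checks that:
\begin{equation} \label{lp}
\Lambda=\tfrac12|S|^2+\tfrac12\kappa\,\mathrm{tr}(T^2)+\sum_{i<j}\psi(t_{ij}) \, .
\end{equation}
The link with $\varphi$ is given by the next lemma.

\begin{lem} \label{moments} Let $p$ be a balanced configuration of $X$, let
$\gamma\in\mathbf{R}$, and put:
\[ A=M_1-\gamma M_2 \, , \qquad B=\frac{1-\gamma M_1}{M_{-1}} \, , \qquad
C=\tfrac12M_2-\gamma^2M_4 \, . \]
Then $2A^2>C$ and:
\[ \varphi(X)-\frac12\geq\frac{(A-B)^2}{2A^2-C} \, . \]
\end{lem}
\begin{proof} In terms of Legendre polynomials we have:
\begin{equation} \label{legendre}
-\log(1-t)=\kappa+\sum_{l\geq1}\frac{2l+1}{l(l+1)}P_l(t) \, .
\end{equation}
By the three-term recurrence, the coefficient of $P_l$ in $-t\log(1-t)$ is
$\frac12$ for $l=0$ and $(2l+1)/(l(l+1)-2)$ for $l\geq2$. Let $\rho_l$ be the
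spherical harmonic components of the density of $m$, which lies in $L^q$ for all
$q<2$. We have $\rho_1=0$, so (\ref{energy}) gives:
\[ \varphi(X)-\frac12=\sum_{l\geq2}\frac{\|\rho_l\|^2}{l(l+1)-2} \, . \]
(The positivity of this sum is Wilms's bound.) By the Cauchy-Schwarz inequality,
every Lipschitz function $h$ satisfies:
\[ \Big(\int h\,d\sigma-\int h\,dm\Big)^2\leq\big(\varphi(X)-\tfrac12\big)Q(h)
\, , \]
where:
\[ Q(h)=\sum_{l\geq2}(l(l+1)-2)\|h_l\|^2
=\int(|\nabla h|^2-2h^2)\,d\sigma+2\Big(\int h\,d\sigma\Big)^2 \, . \]
Take $h=N-\gamma N^2$. Then $\int h\,d\sigma=A$ and $\int h\,dm=B$, and $Q(h)>0$
because $h$ is not smooth. Away from the $p_i$ the Laplacian of $\log N$ is $-3$.
Integration by parts gives $k\int N^{k-2}|\nabla N|^2\,d\sigma=3M_k$ for $k>0$.
Hence $\int|\nabla h|^2\,d\sigma=\frac32M_2-4\gamma M_3+3\gamma^2M_4$, and
$Q(h)=2A^2-C$.
\end{proof}

\begin{lem} \label{start} Under the assumptions of Theorem~\ref{branch} we have
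$t_{ij}<0.8$ for $i\neq j$.
\end{lem}
\begin{proof} Lemma~\ref{moments} with $\gamma=0$ and the inequality $M_2\geq
M_1^2$ give $0.0199\geq\frac23(1-1/(M_1M_{-1}))^2$. Thus $M_1M_{-1}<1.2089$. On
the other hand, if $V$ is the variance of $\log N$ with respect to $\sigma$, then:
\[ M_1M_{-1}=\iint\cosh(\log N(u)-\log N(v))\,d\sigma\,d\sigma
\geq1+V+\tfrac16V^2 \, . \]
By (\ref{legendre}) we have $V=\frac14\sum_{i,j}K(t_{ij})$, where:
\[ K(t)=\sum_{l\geq1}\frac{2l+1}{l^2(l+1)^2}P_l(t)
=\mathrm{Li}_2\Big(\frac{1+t}{2}\Big)+1-\frac{\pi^2}{6} \, . \]
The quadratic $K_0(t)=K(0)+t\log2+(\log2-\mathrm{Li}_2(\frac12))t^2$ interpolates
$K$ at $-1,0,0$. All derivatives of $K$ are positive, so $K-K_0$ is non-negative
on $[-1,1]$ and increasing on $[0,1]$. Moreover $\sum_{i\neq j}K_0(t_{ij})$ is a
constant plus a positive combination of $|S|^2$ and $\mathrm{tr}(T^2)$, and so is
minimal for the octahedron. If $t_{ij}\geq0.8$ for some $i\neq j$, we get:
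\begin{align*}
V&\geq\tfrac32\big(K(1)+4K(0)+K(-1)\big)+\tfrac12(K-K_0)(0.8) \\
&>0.15643+0.04598 \, .
\end{align*}
Then $M_1M_{-1}>1.2092$, a contradiction.
\end{proof}

We estimate the moments by averaging over disjoint caps around the $p_i$, a
device familiar from Coulomb systems \cite{ln}. Let $\nu(q)=2q^{1/2}(1-q)^{5/2}$.
For $0<s<\frac16$ and $L\geq0$ we define $n=n(s,L)$ and $m_k=m_k(s,L)$ by:
\begin{align*}
(1-6s)\log n&=3\log2-3-6\int_0^s\log\nu\,dq+sL \, , \\
m_k&=6e^{-kL/6}\int_0^s\nu^k\,dq+(1-6s)n^k \, .
\end{align*}
These numbers are elementary. With $s=\sin^2\alpha$ one has:
\begin{align*}
6{\textstyle\int_0^s}\log\nu\,dq&=3s\log(4s)-18s-15(1-s)\log(1-s) \, , \\
6{\textstyle\int_0^s}\nu^{-1}dq&=6\tan\alpha+2\tan^3\alpha \, , \\
6{\textstyle\int_0^s}\nu\,dq&=\tfrac{3}{16}\big(5\alpha+2\sin2\alpha-\sin4\alpha
-\tfrac23\sin6\alpha-\tfrac18\sin8\alpha\big) \, , \\
6{\textstyle\int_0^s}\nu^2dq&=\tfrac47\big(1-(1-s)^6(1+6s)\big) \, , \\
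6{\textstyle\int_0^s}\nu^4dq&=\tfrac{16}{143}\big(1-(1-s)^{11}(1+11s+66s^2)\big)
\, .
\end{align*}
The function $\nu$ increases on $[0,\frac16]$, and
$6\int_0^{1/6}\log\nu\,dq=-0.9237\ldots<3\log2-3$. It follows that $n\geq\nu$ on
$[0,s]$. We put $t_s=1-8s(1-s)$. The open caps of $\sigma$-measure $s$ centered
at the $p_i$ are disjoint if $t_{ij}\leq t_s$ for all $i\neq j$.

\begin{lem} \label{caps} Assume that $t_{ij}\leq t_s$ for $i\neq j$ and that
$\Lambda\geq L$. Let $\Psi$ be a smooth function which is convex on an interval
containing $(-\infty,0]$ and the values of $\log N$. Then:
\[ \int\Psi(\log N)\,d\sigma\geq
6\int_0^s\Psi\big(\log\nu-\tfrac16L\big)\,dq+(1-6s)\Psi(\log n) \, . \]
\end{lem}
\begin{proof} Let $q<s$ and consider the circle bounding the cap of measure $q$
around $p_i$. On it we have $|u-p_i|=2q^{1/2}$, and for $j\neq i$ the mean of
$\log|u-p_j|$ is $\log|p_i-p_j|+\frac12\log(1-q)$. So the mean of $\log N$ on
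this circle is $\log N_i+\log\nu(q)$. As $\int\log N\,d\sigma=3\log2-3$, the mean
of $\log N$ outside the six caps is $\log n(s,\Lambda)$. For $L=\Lambda$ the
lemma is now Jensen's inequality. The derivative of the right hand side with
respect to $L$ is $\int_0^s(\Psi'(\log n)-\Psi'(\log\nu-L/6))\,dq\geq0$, and this
gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branch}] Let $A_0,B_0,C_0$ be formed from the
$m_k$ as $A,B,C$ are from the $M_k$, and put $E=(A_0-B_0)^2/(2A_0^2-C_0)$. We use
the following six choices of parameters. The computed entries are correct up to
one unit in the last place.
\begin{center}
\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|ccc|c|ccccc|c|}
\hline
$s$ & $L$ & $\gamma$ & $\psi(t_s)$ & $n$ & $m_{-1}$ & $m_1$ & $m_2$ & $m_4$ & $E$
\\ \hline
$0.025$ & $0.35$ & $0$ & & $.460358$ & $2.873573$ & $.420032$ & $.186279$ & &
$.019979$ \\
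$0.039$ & $0.15$ & $0$ & $.3539$ & $.475910$ & $2.865621$ & $.421198$ &
$.188724$ & & $.020033$ \\
$0.06$ & $0.05$ & $0$ & $.1546$ & $.492628$ & $2.860236$ & $.421722$ & $.190034$
& & $.019942$ \\
$0.085$ & $0.012$ & $1/4$ & $.0529$ & $.506152$ & $2.857224$ & $.421780$ &
$.190335$ & $.042396$ & $.019914$ \\
$1/9$ & $0.006$ & $1/4$ & $.01217$ & $.516817$ & $2.856893$ & $.421833$ &
$.190478$ & $.042578$ & $.019909$ \\
$0.12$ & $0.005$ & $1/4$ & $.00606$ & $.519943$ & $2.856810$ & $.421835$ &
$.190490$ & $.042598$ & $.019903$ \\
\hline
\end{tabular}
\end{center}
\vspace{6pt}
We prove row by row that $\Lambda<L$. In the first row $t_s=0.805$, so
$t_{ij}\leq t_s$ by Lemma~\ref{start}. In each later row the same inequality
follows from (\ref{lp}), because $\psi(t_s)$ exceeds the preceding value of $L$.

In the last three rows we already know that $\Lambda<0.05$. Then (\ref{lp}) gives
$|S|<0.32$ and $\|T\|<0.58$, and $\psi\geq0$ implies:
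\[ 2\log N(u)\leq-u\cdot S-\kappa\sum_i(u\cdot p_i)^2\leq0.32-1.42\,\kappa<0 \, .
\]
Hence in every row Lemma~\ref{caps} can be applied to the functions $e^{-y}$,
$e^y$, $e^y-\gamma e^{2y}$ and $\frac12e^{2y}-\gamma^2e^{4y}$. If $\Lambda\geq L$
it yields $A\geq A_0$, $B\leq B_0$ and $C\geq C_0$. In each row $A_0>B_0>0$ and
$2A_0B_0>C_0$, so that $(A-B_0)^2/(2A^2-C_0)$ increases with $A$ for $A\geq A_0$.
Lemma~\ref{moments} then gives $\varphi(X)\geq\frac12+E>0.5199$, contrary to our
assumption.
\end{proof}

\section{The period matrix}

Let $\mathbf{H}_2$ be the Siegel upper half space of degree~$2$. For
$\Omega\in\mathbf{H}_2$ we write $Y=\mathrm{Im}\,\Omega$, and we use the
invariant metric
$\frac12\mathrm{tr}(Y^{-1}d\Omega\,Y^{-1}d\overline\Omega)$.

\begin{thm} \label{period} If $\varphi(X)\leq0.5199$, then every period matrix of
$X$ is at distance less than $0.0382$ from a period matrix of $X_B$.
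\end{thm}

Under a divergent sequence of M\"obius transformations at least five of the six
points come together along a subsequence, so that $\Lambda\to\infty$. Hence
$\Lambda$ has a minimum on the M\"obius orbit of the branch points of $X$. Its
derivative along the conformal vector field $\nabla(v\cdot u)$ is $5\,v\cdot S$.
By Theorem~\ref{branch}, therefore, $X$ is the double cover branched along a
configuration $p$, no longer necessarily balanced, with $S=0$ and
$\Lambda<0.005$.

\begin{lem} \label{close} Assume that $S=0$ and $\Lambda<0.005$. Then there is a
regular octahedron $(e_1,\ldots,e_6)$ such that the spherical distances $d_i$
between $e_i$ and $p_i$ satisfy $d=(\sum d_i^2)^{1/2}<0.1033$.
\end{lem}
\begin{proof} As $\psi>0.005$ at $-0.95$ and at $\pm0.2$, we have for $i\neq j$
either $|t_{ij}|<0.2$ or $t_{ij}<-0.95$. For given $i$ the second case occurs at
most once, since two such points $p_j$ would be close to each other. It occurs
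at least once, since $\sum_{j\neq i}t_{ij}=-1$. So the points fall into three
nearly antipodal pairs $b_k\pm a_k$, with:
\[ a_k\cdot b_k=0 \, , \quad |a_k|^2+|b_k|^2=1 \, , \quad |b_k|^2<0.025 \, ,
\quad b_1+b_2+b_3=0 \, . \]
Put $\beta=\sum|b_k|^2<0.075$ and $\xi=(\sum_{k<l}(a_k\cdot a_l)^2)^{1/2}<0.35$.
The least eigenvalue $\lambda$ of the Gram matrix $\Gamma=(a_k\cdot a_l)$ is at
least $1-\beta-2\xi/\sqrt3>0$.

For $k<l$ write $w=b_k\cdot b_l$, $x=a_k\cdot a_l$, $y=a_k\cdot b_l$ and
$z=b_k\cdot a_l$. The product of the four factors $1-t_{ij}$ joining these two
pairs is:
\[ \big((1-w-x)^2-(y+z)^2\big)\big((1-w+x)^2-(y-z)^2\big) \, . \]
We use $-\log(1-t)\geq t$ and $(1+t)^{-2}\geq1-2t$, together with
$|w|\leq\beta/2$ and $|x|\leq\xi$. They show that minus the logarithm of this
product is at least:
\[ 4w+2(1-\beta)x^2+2(1-\beta-2\xi)(y^2+z^2) \, . \]
Summing over $k<l$ we have $\sum4w=-2\beta$ and $\sum(y^2+z^2)\geq\lambda\beta$.
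The remaining terms of $\Lambda$ add up to $-\sum\log(1-|b_k|^2)\geq\beta$. Hence:
\begin{align*}
\Lambda&\geq\beta(1-4\beta-6.32\,\xi)+2(1-\beta)\xi^2 \\
&\geq\beta(1-10.9\,\beta)+(0.55-2\beta)\xi^2 \, ,
\end{align*}
where we used $6.32\,\beta\xi\leq6.9\,\beta^2+1.45\,\xi^2$. Since $\beta<0.075$
and $\Lambda<0.005$, this forces $\beta<0.0054$. Then
$0.941\,\beta+0.539\,\xi^2<0.005$, and so $\lambda>0.883$ and
$(1+\sqrt\lambda)^2>3.76$.

Let the $e_i$ be plus and minus the columns of the orthogonal factor in the polar
decomposition of the matrix $(a_1,a_2,a_3)$. Then:
\[ \sum|p_i-e_i|^2=2\beta+2\,\mathrm{tr}\big((\Gamma^{1/2}-\mathrm{Id})^2\big)
\leq2\beta+\frac{2\beta^2+4\xi^2}{3.76}<0.01065 \, . \]
As $d_i^2\leq1.001\,|p_i-e_i|^2$ in this range, the lemma follows.
\end{proof}

Now move each point from $e_i$ to $p_i$ along a great circle, with speed $d_i$.
In the rest of this section $p_i$, $N$, $N_i$ and $S$ refer to an arbitrary
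configuration on this path. The vector $S$ vanishes at both ends, and its second
derivative has norm at most $d^2<0.0107$. Thus $|S|\leq d^2/8<0.0014$ throughout.

\begin{lem} \label{gram} Along the path we have $N_i^{-1}<1.016$, and for every
unit vector $v$:
\[ \int\frac{1+u\cdot v}{N(u)}\,d\sigma(u)>2.85 \, . \]
\end{lem}
\begin{proof} Fix $i$. For the four $j$ with $e_j\perp e_i$ we have $|t_{ij}|\leq
d_i+d_j<0.147$, and the sum of these $t_{ij}^2$ is at most $5d^2$. For the
remaining $j\neq i$ we have $t_{ij}=-1+\epsilon$ with $0\leq\epsilon\leq d^2$.
Summing over the first four indices gives:
\[ 2\log N_i=\sum\log(1-t_{ij})+\log(1-\tfrac12\epsilon) \, , \qquad
\sum t_{ij}=p_i\cdot S-\epsilon \, . \]
Since $-t-0.56\,t^2\leq\log(1-t)\leq-t$ for $|t|\leq0.147$, we obtain
$-|S|-2.8\,d^2\leq2\log N_i\leq|S|+\frac12d^2$. So $-0.0157<\log N_i<0.0034$.

The caps of measure $\frac19$ around the $p_i$ are disjoint. Put
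$n=n(\frac19,0)=0.51578\ldots$ and $Z=m_{-1}(\frac19,0)=2.85597\ldots$. Let
$\tilde N$ be equal to $\nu(q)$ on the $i$-th cap, where $q=|u-p_i|^2/4$, and
equal to $n$ outside the caps. Then $W=\log(N/\tilde N)$ has mean zero, and:
\[ \frac1N\geq\frac{1-W}{\tilde N}=\Big(\frac1n+\sum_i\chi_i\Big)(1-W) \, . \]
Here the $\chi_i\geq0$ are congruent radial functions supported on the caps, each
of integral $(Z-1/n)/6<0.153$. We integrate this inequality against $1+u\cdot v$.

On the $i$-th cap $W$ is harmonic. Its value at $p_i$ is $\log N_i$, and its
gradient there is $g_i=\sum_{j\neq i}((p_i-p_j)/|p_i-p_j|^2-\frac12p_i)$. Note
that $\sum g_i=-\frac52S$. The means of $(1+u\cdot v)(1-W)$ over the six circles
with parameter $q<\frac19$ therefore add up to:
\begin{multline*}
\sum_i\big((1+(1-2q)p_i\cdot v)(1-\log N_i)-2q\,g_i\cdot v\big) \\
\geq0.9966\,(6-|S|)-\tfrac59|S|>5.977 \, .
\end{multline*}
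So the $\chi_i$ contribute at least $Z-1/n-0.0036$. Next, (\ref{legendre}) gives
$\int u\,W\,d\sigma=(c-\frac14)S$, where
$c=\int_0^{1/9}(1-2q)\log(n/\nu)\,dq$ lies between $0$ and $0.044$. So the
constant $1/n$ contributes at least $(1-|S|/4)/n>1/n-0.0007$. The total exceeds
$2.85$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}] We bound the speed of the period
matrix at a given point of the path. Choose a stereographic coordinate $x$ in
which the branch points $x_i$ are finite. Write the curve as $y^2=f(x)$ with
$|f(x)|=N\cdot(1+|x|^2)^3$. The Gram matrix of $(dx/y,\,x\,dx/y)$ for the product
$\frac i2\int\omega\wedge\bar\eta$ is $2\pi\int\Pi\,N^{-1}d\sigma$, where $\Pi$
is the orthogonal projection onto $(1,x)$. On a unit vector of $\mathbf{C}^2$
corresponding to the point $v$ of the sphere, the hermitian form $\Pi$ has the
value $\frac12(1+u\cdot v)$. By Lemma~\ref{gram} the eigenvalues of the Gram
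matrix exceed $2.85\,\pi$.

Rauch's variational formula \cite{ra} states that
$\partial\Omega_{kl}/\partial x_j=\pi i\,\omega_k(w_j)\omega_l(w_j)$. Here the
$\omega_k$ are the differentials normalized by their $A$-periods, evaluated at
the Weierstrass point $w_j$ in the local parameter $(x-x_j)^{1/2}$. Their Gram
matrix is $Y$. Changing basis, we see that the speed is at most
$\|\Xi\|/(2.85\,\pi\sqrt2)$, where the norm is the Hilbert-Schmidt norm and:
\[ \Xi=4\pi\sum_j\frac{\dot x_j}{f'(x_j)}\,(1,x_j)\otimes(1,x_j) \, . \]
We have $|f'(x_j)|=2N_j(1+|x_j|^2)^2$ and $|\dot x_j|=\frac12d_j(1+|x_j|^2)$, so
the $j$-th term has norm $\pi d_j/N_j$. Under the standard isometry
$\mathrm{Sym}^2\mathbf{C}^2\cong\mathbf{C}^3$ it is a multiple of
$n_j=(e+i\,p_j\times e)/\sqrt2$, where $e\perp p_j$ is a real unit vector.

The least singular value of the $3\times6$ matrix $(p_j)$ is at least $\sqrt2-d$.
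Hence, for a unit vector $\zeta\in\mathbf{C}^3$:
\begin{align*}
\sum_j|\langle\zeta,n_j\rangle|^2
&\leq\tfrac12\Big(6-\sum_j|\zeta\cdot p_j|^2+|S|\Big) \\
&\leq\tfrac12\big(6-(\sqrt2-d)^2+|S|\big)<2.142 \, .
\end{align*}
By Cauchy-Schwarz we get $\|\Xi\|\leq1.016\,\pi d\sqrt{2.142}$. The path is
traversed in unit time, so its image in $\mathbf{H}_2$ has length at most
$1.016\cdot0.1033\cdot\sqrt{1.071}/2.85<0.0382$. It joins a period matrix of
$X_B$ to one of $X$, and we conclude by applying $\mathrm{Sp}_4(\mathbf{Z})$.
\end{proof}

\section{The fourth derivative}

We now view $\varphi$ as a function of the period matrix. A prime denotes the
derivative along a geodesic of unit speed in $\mathbf{H}_2$.

\begin{thm} \label{fourth} On the ball of radius $0.04$ around a period matrix of
$X_B$, the function $\varphi$ is smooth and the inequalities:
\[ \varphi''\leq47\,\varphi \, , \qquad \varphi''''\leq750\,\varphi \]
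hold along every geodesic.
\end{thm}

We use the orthogonal model of $\mathbf{H}_2$; see \cite[Chapter IX]{vdg} or
\cite[Section 3.1]{pi}. On $\mathbf{R}^5$ consider the form
$D(\ell)=\ell_2^2-4\ell_1\ell_3-4\ell_4\ell_5$ of signature $(3,2)$. For
$\Omega=\left(\begin{smallmatrix}\tau_1&\tau_2\\
\tau_2&\tau_3\end{smallmatrix}\right)$ put:
\[ t_\ell(\Omega)=\frac{|\ell_1\tau_1+\ell_2\tau_2+\ell_3\tau_3
+\ell_4(\tau_2^2-\tau_1\tau_3)+\ell_5|^2}{\det Y} \, . \]
Then $\mathbf{H}_2$ is identified with the space of negative definite planes in
$\mathbf{R}^5$, and $-t_\ell(\Omega)$ is the value of $D$ on the orthogonal
projection of $\ell$ to the plane of $\Omega$. The group
$\mathrm{Sp}_4(\mathbf{Z})$ acts by isometries preserving $\mathbf{Z}^5$. A
geodesic of unit speed is given by two hyperbolic rotations in orthogonal planes,
with rates $a_1,a_2$ such that $a_1^2+a_2^2=1$. If $D(\ell)=1$, we have along it:
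\begin{equation} \label{geod}
t_\ell(s)=\sum_{j=1}^2(y_j\cosh a_js+x_j\sinh a_js)^2 \, , \qquad
x_1^2+x_2^2\leq1+t_\ell(0) \, ,
\end{equation}
where $x_j,y_j$ are the coordinates of $\ell$ in these two planes. By homogeneity
it is enough to check this for
$\Omega=i\,\mathrm{diag}(e^{(a_1+a_2)s},e^{(a_1-a_2)s})$.

Let $\mathcal{L}$ be the set of $\ell\in\mathbf{Z}^5$ with $D(\ell)=1$, taken up
to sign. The Humbert surfaces $H_\ell=\{t_\ell=0\}$ for $\ell\in\mathcal{L}$ are
the connected components of the locus of products of elliptic curves, and
$\Delta_2$ vanishes to order two along them. Throughout we write $P=1+t$. For
$t>0$ put:
\[ F(t)=\sum_{k\geq2}c_kP^{-k-1/2} \, , \qquad
c_k=\frac{2(k-1)}{(2k+1)(2k+3)} \, , \]
and let $F_j$ be the $j$-th derivative of $F$. We have $F_1<0$ and:
\begin{equation} \label{F2}
F_2=\frac{1}{2t^2P^{5/2}} \, , \qquad \frac{F_3}{F_2}=-\frac2t-\frac{5}{2P} \, ,
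\qquad \frac{F_4}{F_2}=\frac{6}{t^2}+\frac{10}{tP}+\frac{35}{4P^2} \, .
\end{equation}
In particular $F(t)=-\frac12\log t+O(1)$ as $t\to0$.

The next lemma identifies $\varphi$ with an automorphic Green's function of the
kind studied in \cite{br}. It is in essence the unfolded form of Pioline's theta
lift \cite{pi}; we give a direct proof.

\begin{lem} \label{poincare} We have $\varphi=\sum_{\ell\in\mathcal{L}}F(t_\ell)$.
Away from the $H_\ell$, the series converges locally uniformly with all its
derivatives.
\end{lem}
\begin{proof} Let $\triangle$ be the Laplacian of our metric. We use two results
of D'Hoker, Green, Pioline and Russo \cite{dgpr}. The first is that
$\triangle\varphi=10\,\varphi$ away from the $H_\ell$. (Their metric is twice
ours, and their eigenvalue is~$5$.) The second is that $\varphi$ has finite
integral over $\mathrm{Sp}_4(\mathbf{Z})\backslash\mathbf{H}_2$.

Let $t=t_\ell$. Summing over the six hyperbolic rotations in coordinate planes
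gives $|\nabla t|^2=4tP$ and $\triangle t=4P+6t$. The expression
$4tPF_2+(4P+6t)F_1-10F$ has derivative zero by (\ref{F2}), and it vanishes at
infinity. Hence $F(t_\ell)$ satisfies the same equation as $\varphi$ away from
$H_\ell$, and $\eta_\ell=(10-\triangle)F(t_\ell)$ is a positive measure on
$H_\ell$. Since $\log\|H\|$ is locally bounded on $\mathbf{H}_2$, formula
(\ref{dejong}) shows that $\varphi-F(t_\ell)$ is locally bounded near $H_\ell$.
It therefore extends across $H_\ell$ as a solution, and
$(10-\triangle)\varphi=\sum\eta_\ell$ as distributions.

Let $\mathcal{G}$ be the minimal positive Green's operator of $10-\triangle$. As
$\varphi\geq0$, the Riesz decomposition gives
$\varphi=\sum\mathcal{G}\eta_\ell+h$, with $h\geq0$ smooth and $\triangle
h=10\,h$. Likewise $F(t_\ell)-\mathcal{G}\eta_\ell$ is a smooth non-negative
solution. It is invariant under the stabilizer of $\ell$, so it is a function of
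$t_\ell$, and it tends to zero as $t_\ell\to\infty$. It vanishes by the maximum
principle.

The function $h\leq\varphi$ is invariant under $\mathrm{Sp}_4(\mathbf{Z})$ and
integrable on the quotient. Let $\chi$ be a smooth compactly supported point-pair
invariant of integral~$1$. Then $10\,\chi*h=(\triangle\chi)*h$. Since
$\triangle\chi$ has integral zero, integrating over the quotient gives $\int
h=0$. Thus $h=0$. The last assertion follows from Harnack's principle.
\end{proof}

\begin{lem} \label{bolza} At a period matrix of $X_B$ we have
$t_\ell\geq\frac12$ for all $\ell\in\mathcal{L}$. Two distinct period matrices of
$X_B$ are at distance more than $0.24$.
\end{lem}
\begin{proof} One period matrix has $\tau_1=\tau_3=\frac12(-1+i\sqrt2)$ and
$\tau_2=\frac12$; see \cite[Section 11.7]{bl}. There:
\[ t_\ell=\tfrac12(-\ell_1+\ell_2-\ell_3+\ell_4+2\ell_5)^2
+(\ell_1+\ell_3+\ell_4)^2 \, . \]
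So at every period matrix of $X_B$ we have $t_\ell=\frac12j(\ell)^2+k(\ell)^2$
with integral linear forms $j,k$. A jacobian lies on no $H_\ell$, and the first
claim follows.

Take two such period matrices, with forms $j,k$ and $\tilde\jmath,\tilde k$, at
distance $s>0$. The product of the orthogonal projections onto their planes has
trace:
\[ \cosh^2a_1s+\cosh^2a_2s=\tfrac14\langle j,\tilde\jmath\rangle^2
+\tfrac12\langle j,\tilde k\rangle^2+\tfrac12\langle k,\tilde\jmath\rangle^2
+\langle k,\tilde k\rangle^2 \, . \]
Here $\langle\,,\rangle$ is the bilinear form dual to $D$, which has values in
$\frac12\mathbf{Z}$ on integral forms. Hence
$\sinh^2s\geq\sinh^2a_1s+\sinh^2a_2s\geq\frac1{16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourth}] Fix $\ell\in\mathcal{L}$ and a point
of the geodesic, taken as $s=0$ in (\ref{geod}), and write $t=t_\ell$. Then:
\[ t'=2\sum a_jx_jy_j \, , \quad t''=2\sum a_j^2(x_j^2+y_j^2) \, , \quad
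t'''=8\sum a_j^3x_jy_j \, , \quad t''''\geq0 \, . \]
Thus $t'^2=4tP\xi$ with $0\leq\xi\leq1$, and $|t'''|\leq8\sqrt{tP}$. In
particular $\mathrm{arsinh}\sqrt t$ is $1$-Lipschitz. As
$\mathrm{arsinh}\sqrt{1/2}-\mathrm{arsinh}\sqrt{3/7}>0.043$, Lemma~\ref{bolza}
gives $t\geq\frac37$ on our ball. Put $R=76t^2+56t+12$. By Lemma~\ref{poincare}
it suffices to prove that, for $t\geq\frac37$:
\begin{equation} \label{three}
(F\circ t)''\leq\tfrac1{16}RF_2 \, , \qquad (F\circ t)''''\leq RF_2 \, , \qquad
RF_2\leq750\,F \, .
\end{equation}
The first inequality follows from $(F\circ t)''\leq4tPF_2$ and $64tP\leq R$.

For the second, put $a=\mathrm{diag}(a_1,a_2)$, $\mathbf{x}=(x_1,x_2)/\sqrt P$
and $\mathbf{y}=(y_1,y_2)/\sqrt t$. Then $|\mathbf{x}|\leq1=|\mathbf{y}|$ and
$\xi=(a\mathbf{x}\cdot\mathbf{y})^2$, so both $|a\mathbf{x}|^2$ and
$|a\mathbf{y}|^2$ lie in $[\xi,1]$. If $\mathbf{y}^\perp$ is a unit vector
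orthogonal to $\mathbf{y}$, then also:
\[ |a\mathbf{x}|^2-\xi=(a\mathbf{x}\cdot\mathbf{y}^\perp)^2
\leq|a\mathbf{y}^\perp|^2=1-|a\mathbf{y}|^2 \, . \]
As $t''=2|a\mathbf{x}|^2+2t(|a\mathbf{x}|^2+|a\mathbf{y}|^2)$, the pair
$(\xi,t'')$ lies in the triangle:
\[ 0\leq\xi\leq1 \, , \qquad 2(P+t)\xi\leq t''\leq2P+2t\xi \, . \]
The chain rule gives:
\[ (F\circ t)''''=F_4t'^4+6F_3t'^2t''+F_2(3t''^2+4t't''')+F_1t'''' \, . \]
The last term is non-positive, and $4t't'''\leq64tP\sqrt\xi\leq32tP(1+\xi)$. So
by (\ref{F2}) the quotient $(F\circ t)''''/F_2$ is at most:
\[ (96P^2+160tP+140t^2)\xi^2-(48P+60t)\xi t''+3t''^2+32tP(1+\xi) \, . \]
This is convex in $t''$. On the lower and the upper edge of the triangle it is a
quadratic in $\xi$, with leading coefficient $12P^2-32t>0$ and
$96P^2+64tP+32t^2>0$, respectively. Its maximum is therefore taken at a vertex.
The values at the vertices are $32tP$, $12P^2+32tP$ and $12P^2+32tP+32t^2=R$.

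For the third inequality put $w=1/P\leq0.7$. We have:
\[ R=P^2(76-96w+32w^2) \, , \qquad F/F_2=2P^2(1-w)^2\sum_{k\geq0}c_{k+2}w^k \, .
\]
The second difference $c_{k+1}-2c_k+c_{k-1}$ equals $16(k-5)$ divided by
$(2k-1)(2k+1)(2k+3)(2k+5)$, and so is non-negative for $k\geq5$. Hence:
\[ (1-w)^2\sum_{k\geq0}c_{k+2}w^k\geq
\tfrac{2}{35}-\tfrac{16}{315}w-\tfrac{32}{3465}w^2-\tfrac{16}{9009}w^3 \, . \]
Multiply the right hand side by $1500$ and subtract $76-96w+32w^2$. The result is
concave on $[0,0.7]$, and its values at the end points are $9.71\ldots$ and
$0.19\ldots$. So it is positive, and (\ref{three}) is proved.
\end{proof}

\section{The minimum}

\begin{proof}[Proof of Theorem~\ref{main}] Let $X$ be a surface of genus~$2$
which is not isomorphic to $X_B$. By Theorem~\ref{value} we have to show that
$\varphi(X)>\varphi(X_B)=0.51986038\ldots$, so we may assume that
$\varphi(X)\leq0.5199$. Put $r=0.0385$. By Theorem~\ref{period} there is a
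geodesic $c\colon[-r,r]\to\mathbf{H}_2$ of unit speed such that $c(0)$ is a
period matrix of $X_B$, and $c(s_0)$ is a period matrix of $X$ for some
$s_0\neq0$. Write $\varphi(s)$ for $\varphi(c(s))$.

By Lemma~\ref{bolza} the points $c(\pm r)$ are at distance at least $r$ from all
period matrices of $X_B$. A second application of Theorem~\ref{period} gives
$\varphi(\pm r)>0.5199$, and hence:
\begin{equation} \label{ends}
\varphi(\pm r)-\varphi(0)>3.96\cdot10^{-5}>17\,r^4 \, .
\end{equation}

The quotient of $X_B$ by its automorphism group is a sphere with three branch
points. So $X_B$ has no non-zero invariant holomorphic quadratic differential,
and the differential of $\varphi$ vanishes at $c(0)$. By Theorem~\ref{fourth} and
Taylor's formula, the maximum $M$ of $\varphi$ on $[-r,r]$ satisfies
$M\leq\varphi(0)+\frac{47}{2}r^2M$. Thus $M<0.54$, and $\varphi''''\leq405$ on
$[-r,r]$.

Now consider $f(s)=\varphi(s)-\varphi(0)-17s^4$. We have $f(0)=f'(0)=0$ and
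$f''''\leq405-408<0$. Therefore the function:
\[ \frac{f(s)}{s^2}=\int_0^1(1-\theta)f''(\theta s)\,d\theta \]
is concave on $[-r,r]$. It is positive at both end points by (\ref{ends}), hence
on the whole interval. In particular
$\varphi(X)>\varphi(X_B)+17s_0^4>\varphi(X_B)$.
\end{proof}

\end{document}
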